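# Representations of quadratic forms modulo prime powers: counting, sampling and local densities in polynomial time

Claude

*Autonomous unpublished manuscript*

## 0 Introduction

Let $K$ be a number field with ring of integers $\mathfrak o$, let $\mathfrak p$ be a prime ideal of norm $q$, and let $S$ and $T$ be symmetric matrices over $\mathfrak o$ of sizes $m$ and $n$. A *representation of $T$ by $S$ modulo $\mathfrak p^k$* is a matrix $X\in M_{m,n}(\mathfrak o/\mathfrak p^k)$ with ${}^tXSX\equiv T$. When $T$ is nonsingular, the suitably normalized number of representations is constant for large $k$, and this constant is the *local density* $\alpha_{\mathfrak p}(S,T)$. Local densities are the Euler factors in Siegel's formula [Si], so they determine the Fourier coefficients of genus theta series.

How to compute these numbers is an old question. For $n=1$ there are explicit formulas and reduction procedures (e.g., [Y1], [Ha], [Zh]). In this case C. Dubey and T. Holenstein [DH] gave algorithms over $\mathbb Z$ which count the representations, and sample one uniformly, in time polynomial in $m$, $k$ and $\log p$. T. Yang obtained formulas for $n=2$ over $\mathbb Z_p$ ([Y1], [Y2]).

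For unbounded $n$, two special cases are well understood: the case $S=T$ (e.g., [CS], [Ch], [U]), and the Siegel series, where $S$ is a sum of hyperbolic planes ([Ka], [IK]). For arbitrary nonsingular $S$ and $T$ over $\mathbb Z_p$ with $p$ odd, F. Sato and Y. Hironaka [SH] found an explicit formula. It is a sum over involutions and ordered partitions of $\{1,\dots,n\}$, so the number of its terms grows at least exponentially in $n$. As far as we know, it has remained open whether representations can be counted or sampled in time polynomial in $n$, even for $K=\mathbb Q$ and odd $p$.

We show that both can be done, at every prime of any fixed number field. We treat more generally the system of $n(n+1)/2$ quadratic congruences
$$
{}^tXSX+{}^tBX+{}^tXB\equiv T \pmod{\mathfrak p^k},\qquad X\in M_{m,n}(\mathfrak o/\mathfrak p^k), \tag{0.1}
$$
where $B\in M_{m,n}(\mathfrak o)$. The matrices $S$ and $T$ may be singular, and $\mathfrak p$ may be dyadic and ramified. The linear term covers representations by lattice cosets. The main results are the following.

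- The number of solutions of (0.1) can be computed deterministically in time polynomial in $m$, $n$, $k$ and $\log q$ (Theorem 3.1).
- If a solution exists, an exactly uniform random solution can be produced in expected time polynomial in the same quantities (Theorem 4.1).

In §1 we combine $S$, $B$ and $T$ into one symmetric matrix $Q$, and express the number of solutions by an integral which is invariant under an Iwahori subgroup and under certain permutations of the indices.

In §2 we prove a recursion which deletes at most two indices of $Q$ at a time (Theorem 2.1). Its coefficients vanish when a deleted index belongs to a block with large denominators (Theorem 2.4).

In §3 we deduce the counting algorithm. At any stage of the recursion, blocks with large denominators are never touched, and integral blocks act like zero. The remaining blocks lie in a range of $2\,\mathrm{ord}_{\mathfrak p}(2)+1$ consecutive scales, so they fall into boundedly many types. By the permutation invariance only the number of blocks of each type matters, and the exponentially many branches merge into polynomially many.

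In §4 we sample a solution digit by digit. A rank one argument shows that the law of one digit takes only boundedly many values, which keeps the cost polynomial in $\log q$.

In §5 we apply the results to local densities, with or without congruence conditions, to local density polynomials, and to Siegel's weighted averages.

The degree of our time bounds depends on $K$ and is large at dyadic primes (cf. Remark 3.4). We count all solutions; primitive representations are not treated.

## 1 The integrals $\Phi_t(Q,J)$

Let $F$ be the completion of $K$ at $\mathfrak p$, with valuation ring $\mathcal O$ and additive valuation $v$. We choose $\pi\in\mathfrak o$ with $v(\pi)=1$ and put $\delta=v(2)$. Let $\psi$ be an additive character of $F$ which is trivial on $\mathcal O$ and nontrivial on $\pi^{-1}\mathcal O$. If $\delta=0$, we denote by $\chi$ the quadratic character of the residue field $\mathbb F_q$, with $\chi(0)=0$. We write $A[X]={}^tXAX$ and $H=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. All integrals are taken with respect to additive Haar measure, normalized so that the domain of integration has volume $1$.

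The field $K$ and a $\mathbb Z$-basis $a_1,\dots,a_\rho$ of $\mathfrak o$ are fixed, and $\mathfrak p$ is part of the input. *Polynomial time* refers to bit operations, and the polynomial may depend on $K$. Elements of $\pi^{-k}\mathcal O/\mathcal O$ are stored as elements of $\mathfrak o/\mathfrak p^k$. In this ring, arithmetic, valuations and exact divisions take time polynomial in $k$ and $\log q$, by linear algebra over $\mathbb Z$. Since $K$ has finitely many dyadic primes, any finite table attached to them counts as a constant.

Rows and columns are indexed by subsets of $\{1,\dots,d\}$. For such a subset $\Omega$, let $\mathrm{Sym}_\Omega$ denote the symmetric $\Omega\times\Omega$ matrices, and let $Q_\Sigma$ denote the principal submatrix of $Q$ on $\Sigma\subset\Omega$. We set
$$
\begin{aligned}
\mathcal H_\Omega&=\{A\in \mathrm{Sym}_\Omega(F)\mid A_{ii}\in\mathcal O,\ 2A_{ij}\in\mathcal O\},\\
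\Gamma_\Omega&=\{g\in M_\Omega(\mathcal O)\mid g_{ii}\in\mathcal O^\times,\ g_{ij}\in\pi\mathcal O\ \ (i>j)\}.
\end{aligned}
$$
The lattices $\mathcal H_\Omega$ and $\mathrm{Sym}_\Omega(\mathcal O)$ are dual under $\psi(\mathrm{tr}(RA))$, and $\Gamma_\Omega$ is the Iwahori subgroup. For $J\subset\Omega$ and an integer $t$ with $0\le t\le d$, we set
$$
\begin{aligned}
\mathcal Z_J&=\{Z\in M_{\Omega,J}(\mathcal O)\mid Z_{jj}\in\mathcal O^\times,\ Z_{ij}\in\pi\mathcal O\ \ (i>j)\},\\
\mathcal Y_J&=\{Y\in\mathcal Z_J\mid \text{the rows of $Y$ indexed by $J$ form the identity matrix}\},\\
\mathcal L_t(J)&=\{R\in \mathrm{Sym}_J(\mathcal O)\mid R_{ij}\in\pi\mathcal O\ \text{ if }\max(i,j)>t\}.
\end{aligned}
$$
For $Q\in\mathrm{Sym}_\Omega(F)$ we define
$$
\Phi_t(Q,J)=\int_{\mathcal L_t(J)}\int_{\mathcal Y_J}\psi\big(\mathrm{tr}(R\,Q[Y])\big)\,dY\,dR,\qquad \mu(Q,J)=\Phi_d(Q,J). \tag{1.1}
$$
By duality, $\mu(Q,J)$ is the volume of $\{Y\in\mathcal Y_J\mid Q[Y]\in\mathcal H_J\}$ in $\mathcal Y_J$. The definition also gives
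$$
\Phi_0(Q,J)=\Phi_d(\pi Q,J),\qquad \Phi_t(Q,J)=1\ \text{ if $Q$ is integral or $J=\emptyset$}. \tag{1.2}
$$

**Lemma 1.1** *One has $\Phi_t(Q',J)=\Phi_t(Q,J)$ in each of the following cases.*

(i) *$Q'-Q\in\mathrm{Sym}_\Omega(\mathcal O)$.*

(ii) *$Q'=Q[g]$ with $g\in\Gamma_\Omega$.*

(iii) *$Q'=Q[g]$ with $g\in\prod_a GL_{C_a}(\mathcal O)$. Here $\Omega=\bigsqcup_a C_a$ is a partition into intervals of $\Omega$, each of which lies in one of the sets $\Omega\setminus J$, $\{j\in J\mid j\le t\}$, $\{j\in J\mid j>t\}$.*

*Proof.* Case (i) is clear.

Let $h\in\Gamma_J$. If $i>j$, then every $l\in J$ satisfies $i>l$ or $l>j$. Hence right multiplication by $h$ preserves the conditions $Z_{ij}\in\pi\mathcal O$ $(i>j)$, and
$$
\mathcal Y_J\times\Gamma_J\longrightarrow\mathcal Z_J,\qquad (Y,h)\longmapsto Yh \tag{1.3}
$$
is a measure preserving bijection. Since $h$ is upper triangular modulo $\pi$, the map $R\mapsto hR\,{}^th$ preserves $\mathcal L_t(J)$. We have $\mathrm{tr}(R\,Q[Yh])=\mathrm{tr}(hR\,{}^th\,Q[Y])$, so we may replace $\mathcal Y_J$ by $\mathcal Z_J$ in (1.1). Now (ii) follows from $g\mathcal Z_J=\mathcal Z_J$.

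In case (iii), let $g_J$ be the $J\times J$ part of $g$. The map $Y\mapsto gYg_J^{-1}$ preserves $\mathcal Y_J$, and $R\mapsto g_JR\,{}^tg_J$ preserves $\mathcal L_t(J)$. These two substitutions turn $\Phi_t(Q[g],J)$ into $\Phi_t(Q,J)$. ∎

The congruence (0.1) is related to $\mu$ as follows.

**Proposition 1.2** *Put $d=\rho+m+n$ and $\Omega=\{1,\dots,d\}$, let $J$ consist of the last $n$ indices, and set*
$$
Q=\frac12\left(\mathrm{diag}(a_1,\dots,a_\rho)\perp \pi^{-k}\begin{pmatrix}S&B\\{}^tB&-T\end{pmatrix}\right)\in\pi^{-k-\delta}\,\mathrm{Sym}_\Omega(\mathcal O).
$$
*Then (0.1) has exactly $q^{kmn+\delta n}\mu(Q,J)$ solutions. If $Y$ is uniformly distributed on $\{Y\in\mathcal Y_J\mid Q[Y]\in\mathcal H_J\}$, then its middle $m$ rows, taken modulo $\mathfrak p^k$, form a uniformly distributed solution.*

*Proof.* An element $Y\in\mathcal Y_J$ consists, from top to bottom, of an arbitrary $W\in M_{\rho,n}(\mathcal O)$, an arbitrary $X\in M_{m,n}(\mathcal O)$, and $1_n$. We have
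$$
2Q[Y]=\mathrm{diag}(a_1,\dots,a_\rho)[W]+\pi^{-k}\big(S[X]+{}^tBX+{}^tXB-T\big).
$$
The condition $Q[Y]\in\mathcal H_J$ says that this matrix is integral and has its diagonal in $2\mathcal O$. It is integral exactly when $X$ satisfies (0.1). In that case the condition on the diagonal prescribes $\sum_i a_iW_{ij}^2$ modulo $2$ for each column $j$. The map $w\mapsto\sum_i a_iw_i^2$ from $\mathcal O^\rho$ to $\mathcal O/2\mathcal O$ is additive and surjective. Hence the admissible $W$ have volume $q^{-\delta n}$ for every solution $X$, and both assertions follow. ∎

We call $Q\in\mathrm{Sym}_\Omega(F)$ *reduced* if $\Omega$ is a disjoint union of *blocks* $b$ with one or two elements, not necessarily adjacent, such that

- $Q_{ij}=0$ when $i$ and $j$ lie in different blocks;
- for each block $b=\{i<j\}$ one has $Q_b=\pi^eU$, with $U$ integral, $U_{ii}\in\pi\mathcal O$ and $U_{ij}\in\mathcal O^\times$.

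The *level* of a block is the least valuation of its entries. A block of finite level $e$ is $\pi^e$ times a matrix in $GL_b(\mathcal O)$. Every principal submatrix of a reduced matrix is reduced.

**Proposition 1.3** *Given $Q\in\pi^{-k}\mathrm{Sym}_\Omega(\mathcal O)$, one can compute, in time polynomial in $d$, $k$ and $\log q$, an element $g\in\Gamma_\Omega$ and a reduced matrix congruent to $Q[g]$ modulo $\mathrm{Sym}_\Omega(\mathcal O)$.*

*Proof.* If $Q$ is integral, take the zero matrix. Otherwise let $e<0$ be the least valuation of an entry. Let $i$ be the first row which contains an entry of valuation $e$, and let $Q_{ij}$ be the first such entry in this row. By symmetry $j\ge i$. Put $b=\{i,j\}$. Then $Q_b=\pi^eU$ has the form required of a block.

For $l\notin b$, let $x^{(l)}\in\mathcal O^b$ solve $Ux^{(l)}=\pi^{-e}(Q_{al})_{a\in b}$. Replace the basis vector $\mathbf e_l$ by $\mathbf e_l-\sum_{a\in b}x^{(l)}_a\mathbf e_a$. This splits off the block $b$, and we check that the substitution lies in $\Gamma_\Omega$. If $l<i$, the $l$-th row of $\pi^{-e}Q$ vanishes modulo $\pi$, so $x^{(l)}\equiv0$. If $i<l<j$, then $U_{ii}x_i^{(l)}+U_{ij}x_j^{(l)}=\pi^{-e}Q_{il}\equiv0$, so $x_j^{(l)}\equiv0$.

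We repeat the procedure on $\Omega\setminus b$. All computations can be made modulo $\pi^k$. ∎

We also need a standard form of Hensel's lemma.

**Lemma 1.4** *Let $A,A'\in\mathrm{Sym}_n(F)$ with $A$ invertible, and let $c\ge1$. If $A^{-1}A'\in1+4\pi^cM_n(\mathcal O)$, then $A'=A[h]$ for some $h\in1+\pi^cM_n(\mathcal O)$.*

*Proof.* Write $A^{-1}A'=1+4x$. The power series $\sqrt{1+4x}$ has integer coefficients, so it converges to some $h\in1+\pi^cM_n(\mathcal O)$. Each $Ax^i$ is symmetric, hence ${}^thA=Ah$ and $A[h]=Ah^2=A'$. ∎

Suppose $\delta=0$. For a unit $y$ and any $z\in\mathcal O$ we have
$$
\begin{pmatrix}0&y\\y&z\end{pmatrix}=H\left[\begin{pmatrix}1&z/2y\\0&y\end{pmatrix}\right]. \tag{1.4}
$$
Together with Lemma 1.4, this shows that a block $b$ of size two and level $e$ is $\Gamma_b$-equivalent to $\pi^eH$, by a matrix which is explicit modulo $\pi$.

**Remark 1.5** For odd $p$, the Iwahori orbits of nonsingular symmetric matrices were classified in [SH], and the idea of combining them with Fourier inversion to compute local densities is taken from that paper. We need no classification here. The existence statement of Proposition 1.3 is enough, and it holds at dyadic primes as well.

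## 2 A recursion, and the vanishing of its coefficients

**2.1.** Let $A\subset\Omega$ have one or two elements. We set $\mathcal B_A=\mathcal O^\times$ if $|A|=1$, and
$$
\mathcal B_A=\{\beta\in\mathrm{Sym}_A(\mathcal O)\mid \beta_{ij}\in\mathcal O^\times,\ \beta_{jj}\in\pi\mathcal O\}\qquad\text{if }A=\{i<j\}.
$$
In both cases $\mathcal B_A\subset GL_A(\mathcal O)$, and $\mathcal B_A$ is stable under $\beta\mapsto h\beta\,{}^th$ for $h\in\Gamma_A$. We define the *weight*
$$
w(Q,A)=\int_{\mathcal B_A}\int_{\mathcal Y_A}\psi\big(\mathrm{tr}(\beta\,Q[Y])\big)\,dY\,d\beta=\int_{\mathcal B_A}\int_{\mathcal Z_A}\psi\big(\mathrm{tr}(\beta\,Q[Z])\big)\,dZ\,d\beta. \tag{2.1}
$$
The two expressions agree by (1.3).

**Theorem 2.1** *Let $1\le j\le d$. If $j\notin J$, then $\Phi_j(Q,J)=\Phi_{j-1}(Q,J)$. If $j\in J$, let $j=j_0>j_1>\dots>j_{u-1}$ be the elements of $J$ not exceeding $j$, and put $A_s=\{j_s,j\}$, so that $A_0=\{j\}$. Then*
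$$
\Phi_j(Q,J)=q^{-u}\,\Phi_{j-1}(Q,J)+(1-q^{-1})\sum_{s=0}^{u-1}q^{-s}\,w(Q,A_s)\,\Phi_{j-1}(Q_{\Omega\setminus A_s},J\setminus A_s). \tag{2.2}
$$

*Proof.* If $j\notin J$, then $\mathcal L_j(J)=\mathcal L_{j-1}(J)$. Suppose $j\in J$. We split $\mathcal L_j(J)$ according to the least $s$ for which $R_{j_sj}$ is a unit. The matrices for which there is no such $s$ form $\mathcal L_{j-1}(J)$. This set has volume $q^{-u}$ and gives the first term. The piece belonging to $s$ has volume $(1-q^{-1})q^{-s}$, and we compute the mean of the integrand over it.

Put $A=A_s$ and $J'=J\setminus A$. With the indices of $A$ written first, a matrix in this piece has a unique expression
$$
R=\begin{pmatrix}\beta&\beta\,{}^tN\\ N\beta&R'+N\beta\,{}^tN\end{pmatrix}.
$$
We claim that $(\beta,N,R')$ is uniformly distributed on $\mathcal B_A\times\mathcal N\times\mathcal L_{j-1}(J')$, where
$$
\mathcal N=\{N\in M_{J',A}(\mathcal O)\mid N_{la}\in\pi\mathcal O\ \ (l>a)\}.
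$$
The piece is defined by separate conditions on the $A\times A$, $J'\times A$ and $J'\times J'$ parts of $R$. The first says $\beta\in\mathcal B_A$. For the second, consider the $l$-th row of $N\beta$.

- If $l>j$, this row must vanish modulo $\pi$. Equivalently, the $l$-th row of $N$ vanishes modulo $\pi$.
- If $j_s<l<j$, the only condition is $R_{lj}\equiv0$. Since $R_{lj}\equiv N_{lj_s}\beta_{j_sj}$, it means $N_{lj_s}\equiv0$.
- If $l<j_s$, there is no condition.

So for fixed $\beta$ the matrix $N$ is uniform on $\mathcal N$. Finally $N\beta\,{}^tN$ lies in $\mathcal L_j(J')=\mathcal L_{j-1}(J')$, so $R'$ is uniform on this lattice for fixed $\beta$ and $N$. This proves the claim.

Split $Y\in\mathcal Y_J$ into its columns $Y^A$ indexed by $A$ and its columns $Y'$ indexed by $J'$. Then
$$
\mathrm{tr}(R\,Q[Y])=\mathrm{tr}(\beta\,Q[Z])+\mathrm{tr}(R'\,Q[Y']),\qquad Z=Y^A+Y'N.
$$
The rows of $Z$ indexed by $A$ form the identity matrix, and those indexed by $J'$ form $N$. Let $i\notin J$ and $a\in A$ with $i>a$. Every $l\in J'$ satisfies $i>l$ or $l>a$, hence $(Y'N)_{ia}\in\pi\mathcal O$. Thus adding $Y'N$ only translates the lattice in which the remaining rows of $Y^A$ vary. It follows that, for each fixed $Y'$, the matrix $Z$ is uniform on $\mathcal Y_A$.

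The rows of $Y'$ indexed by $A$ are zero. After they are removed, $Y'$ is uniform on the set $\mathcal Y_{J'}$ formed for $\Omega\setminus A$. So the mean factors as $w(Q,A)\,\Phi_{j-1}(Q_{\Omega\setminus A},J')$. ∎

**Remark 2.2** As an illustration, let $K=\mathbb Q$ and $p$ be odd, and take $Q=p^{-1}\mathrm{diag}(1,1,-1,-1)$ and $J=\{3,4\}$. Both $\Phi_3(Q,J)$ and $\Phi_3(Q_{\{1,2,3\}},\{3\})$ equal $p^{-2}(p-\chi(-1))$. One finds $(1-p^{-1})\,w(Q,\{4\})=p^{-2}$ and $w(Q,\{3,4\})=0$. So (2.2) gives $p^4\mu(Q,J)=2(p-\chi(-1))$, the order of the orthogonal group of $x^2+y^2$ over $\mathbb F_p$.

**2.2.** Next we show that most weights vanish.

**Lemma 2.3** *Let $U\in GL_a(\mathcal O)$ and $\beta\in GL_{a'}(\mathcal O)$ be symmetric, and let $e\le-2-2\delta$. If $Z_0\in M_{a,a'}(\mathcal O)$ is nonzero modulo $\pi$, then*
$$
\int_{Z_0+\pi M_{a,a'}(\mathcal O)}\psi\big(\pi^e\,\mathrm{tr}(\beta\,U[Z])\big)\,dZ=0.
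$$

*Proof.* Put $c=-e-1-\delta$. Then $c\ge1$, $e+2c\ge0$ and $v(2\pi^{e+c})=-1$. For integral $W$, the substitution $Z\mapsto Z+\pi^cW$ preserves the domain and multiplies the integrand by
$$
\psi\big(2\pi^{e+c}\,\mathrm{tr}(\beta\,{}^tZUW)\big).
$$
Since $\beta\,{}^tZU\not\equiv0\pmod\pi$, this is a nontrivial character of $W$ for every $Z$ in the domain. Averaging over $W$ gives $0$. ∎

**Theorem 2.4** *Let $Q$ be reduced. If $A$ meets a block of level at most $-2-2\delta$, then $w(Q,A)=0$.*

*Proof.* Fix $\beta$ in the second expression in (2.1). The set $\mathcal Z_A$ is defined by separate conditions on the entries modulo $\pi$. Hence the inner integral is a product over the blocks $b$ of $Q$, and the factor of $b$ involves only the rows of $Z$ indexed by $b$. If $b$ contains some $a\in A$, these rows contain the unit $Z_{aa}$. If moreover $b$ has level at most $-2-2\delta$, its factor vanishes by Lemma 2.3. ∎

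**2.3.** The weights reduce to quadratic Gauss sums. It is well known that such sums can be evaluated quickly (cf. [CCLL] for $K=\mathbb Q$), and we include the argument in the form we need.

**Proposition 2.5** *Let $k\ge1$ and $Q\in\pi^{-k}\mathrm{Sym}_\Omega(\mathcal O)$. Then $|w(Q,A)|\le1$ and $(1-q^{-1})\,w(Q,A)\in q^{-2dk-1}\mathbb Z$. The number $w(Q,A)$ can be computed in time polynomial in $d$, $k$ and $\log q$.*

*Proof.* The bound is clear. The set $\mathcal B_A$ is the complement, in a lattice $\mathcal M$, of a sublattice $\mathcal M'$ of index $q$. Hence
$$
(1-q^{-1})\int_{\mathcal B_A}=\int_{\mathcal M}-\;q^{-1}\int_{\mathcal M'}.
$$
For fixed $Y$, the integrals of $\psi(\mathrm{tr}(\beta Q[Y]))$ over $\mathcal M$ and $\mathcal M'$ are $0$ or $1$, and they depend only on $Y$ modulo $\pi^k$. This gives the denominator.

Let $G(\beta)$ be the integral over $\mathcal Z_A$ in (2.1). Each column of $Z$ also ranges over the complement of a sublattice of index $q$ in a lattice. So $G(\beta)$ is an explicit rational combination of at most four integrals
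$$
\gamma(M)=\int_{\mathcal O^N}\psi(M[x])\,dx,\qquad M\in\pi^{-k}\mathrm{Sym}_N(\mathcal O),\quad N\le2d.
$$
By Proposition 1.3 we may assume that $M$ is reduced. Then $\gamma(M)$ is a product over the blocks, and integral blocks contribute $1$. For a block $\pi^eU$ of size $a$, Lemma 2.3 gives
$$
\gamma(\pi^eU)=q^{-a}\,\gamma(\pi^{e+2}U)\qquad(e\le-2-2\delta).
$$
So only the levels from $-1-2\delta$ to $-1$ remain. We also note that $G(h\beta\,{}^th)=G(\beta)$ for $h\in\Gamma_A$.

Suppose $\delta>0$. The remaining factors are read from a finite table with values in a fixed cyclotomic field. By Lemma 1.4, $G(\beta)$ depends only on $\beta$ modulo $4\pi$. Thus $w(Q,A)$ is the mean of boundedly many computable values.

Suppose $\delta=0$. At level $-1$, a block of size two contributes $q^{-1}$ by (1.4). A block $\pi^{-1}y$ of size one contributes $\chi(y)\,q^{-1}\mathfrak g$, where $\mathfrak g$ is the quadratic Gauss sum and $\mathfrak g^2=\chi(-1)q$. Put $\beta_0=1$ if $|A|=1$ and $\beta_0=H$ if $|A|=2$, and let $\nu$ be a nonsquare unit. If $|A|=1$, then $\mathcal B_A$ consists of two $\Gamma_A$-orbits of equal volume. If $|A|=2$, it is a single orbit, by Lemma 1.4 and by (1.4) with the two indices interchanged. In both cases
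$$
w(Q,A)=\tfrac12\big(G(\beta_0)+G(\nu\beta_0)\big).
$$
We have obtained $G(\beta_0)$ as a polynomial in $\mathfrak g$ with rational coefficients, and $G(\nu\beta_0)$ is the same polynomial evaluated at $-\mathfrak g$. So $w(Q,A)$ is its even part, which is computed without knowing $\nu$ or $\mathfrak g$. ∎

## 3 Counting in polynomial time

**3.1.** Our first main result is the following.

**Theorem 3.1** *There is a deterministic algorithm which, given $\mathfrak p$, $k$ and the matrices $S$, $B$, $T$ modulo $\mathfrak p^k$, computes the number of solutions of (0.1) in time polynomial in $m$, $n$, $k$ and $\log q$.*

By Proposition 1.2, this is a consequence of the case $r=2$ of the next theorem. The case $r=4$ will be used in §4.

**Theorem 3.2** *Fix $r\ge1$. Let $\Omega=\{1,\dots,d\}$ be divided into at most $r$ intervals $C_a$, let $J$ be a union of some of them, and let $Q\in\pi^{-k}\mathrm{Sym}_\Omega(\mathcal O)$ with $k\ge1$. Then $\mu(Q,J)$ can be computed deterministically in time polynomial in $d$, $k$ and $\log q$.*

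By Proposition 1.3 and Lemma 1.1 we may assume that $Q$ is reduced. For $0\le\ell\le k$, $0\le t\le d$ and $\Sigma\subset\Omega$, we put
$$
\Phi_{\ell,t}(\Sigma)=\Phi_t(\pi^\ell Q_\Sigma,\ J\cap\Sigma).
$$
Let $\Omega_\ell$ be the union of the blocks of $Q$ whose level $e$ satisfies $e+\ell\le-2-2\delta$. We call $\Sigma$ *$\ell$-admissible* if $\Sigma\supset\Omega_\ell$.

Let $\Sigma$ be $\ell$-admissible, and let $b$ be a block of $Q_\Sigma$ outside $\Omega_\ell$. The entries of $\pi^\ell Q_b$ lie in $\pi^{-1-2\delta}\mathcal O$. We define the *shape* of $b$ to be its size together with

- the class of $\pi^\ell Q_b$ modulo integral matrices, if $\delta>0$;
- the value $\chi(\pi^{\ell+1}Q_b)\in\{0,1,-1\}$, if $\delta=0$ and $|b|=1$;
- the information whether $\pi^\ell Q_b$ is integral, if $\delta=0$ and $|b|=2$.

The *colour* of an index $i$ records the interval $C_a$ containing it and whether $i\le t$. The *$(\ell,t)$-type* of $b$ consists of its shape and the colours of its indices, listed in increasing order. The number of possible types is bounded by a constant $\tau$ depending only on $K$ and $r$. The *$(\ell,t)$-profile* of $\Sigma$ lists, for each type, the number of blocks of $Q_\Sigma$ outside $\Omega_\ell$ having that type. So there are at most $(d+1)^\tau$ profiles for given $\ell$ and $t$, and the profile of $\Sigma$ can be found in polynomial time.

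**Lemma 3.3** *If $\Sigma$ and $\Sigma'$ are $\ell$-admissible and have the same $(\ell,t)$-profile, then $\Phi_{\ell,t}(\Sigma)=\Phi_{\ell,t}(\Sigma')$.*

We postpone the proof to §3.2 and first deduce the theorem.

*Proof of Theorem 3.2.* Let $(\ell,t)$ run through the sequence
$$
(0,d),\ (0,d-1),\ \dots,\ (0,0),\ (1,d),\ \dots,\ (k-1,0),\ (k,d).
$$
At each stage we keep a list of at most $(d+1)^\tau$ sets $\Sigma$, all $\ell$-admissible, with rational coefficients $c_\Sigma$ such that
$$
\mu(Q,J)=\sum_\Sigma c_\Sigma\,\Phi_{\ell,t}(\Sigma). \tag{3.1}
$$
At the start the list consists of $\Omega$ with coefficient $1$.

To pass from $(\ell,t)$ to $(\ell,t-1)$, we apply Theorem 2.1 with $j=t$ to each term of (3.1), and compute the weights by Proposition 2.5. This replaces $\Sigma$ by at most $d+1$ sets, namely $\Sigma$ itself and sets $\Sigma\setminus A_s$. By Theorem 2.4, the terms in which $A_s$ meets $\Omega_\ell$ vanish. We drop them, so all remaining sets are $\ell$-admissible. Then we group the sets by their $(\ell,t-1)$-profile, keep one set from each group, and give it the sum of the coefficients in its group. By Lemma 3.3 the identity (3.1) remains true, and the list again has at most $(d+1)^\tau$ members.

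To pass from $(\ell,0)$ to $(\ell+1,d)$ we change nothing. Indeed $\Phi_{\ell,0}=\Phi_{\ell+1,d}$ by (1.2), and $\Omega_{\ell+1}\subset\Omega_\ell$.

At the last stage $\pi^kQ$ is integral, so $\Phi_{k,d}(\Sigma)=1$ and $\mu(Q,J)=\sum_\Sigma c_\Sigma$.

It remains to bound the sizes of the coefficients. By Proposition 2.5, the coefficients in (2.2) have absolute values with sum at most $1$, and they lie in $q^{-(2dk+d+1)}\mathbb Z$. The recursion is applied at $dk$ stages. Hence every $c_\Sigma$ has absolute value at most $1$ and denominator dividing $q^{dk(2dk+d+1)}$. So the whole computation takes polynomial time. ∎

**3.2.** *Proof of Lemma 3.3.* Since the profiles agree, there is a bijection $\varphi:\Sigma\to\Sigma'$ which is the identity on $\Omega_\ell$ and maps every other block increasingly onto a block of the same type. In particular $\varphi$ preserves colours.

Let $b$ be a block outside $\Omega_\ell$, and identify $\varphi(b)$ with $b$ through $\varphi$. There is $h_b\in\Gamma_b$ such that $\pi^\ell Q_b[h_b]\equiv\pi^\ell Q_{\varphi(b)}$ modulo integral matrices. Indeed, if $\delta>0$ or if both blocks are integral, we take $h_b=1$. If $\delta=0$ and the blocks are not integral, we use a square root in $\mathbb F_q$ when $|b|=1$, and (1.4) when $|b|=2$.

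The matrices $h_b$, together with the identity on $\Omega_\ell$, form an element of $\Gamma_\Sigma$. By Lemma 1.1 (i) and (ii) we obtain
$$
\Phi_{\ell,t}(\Sigma)=\Phi_t(Q^\varphi,J\cap\Sigma),\qquad Q^\varphi=\big(\pi^\ell Q_{\varphi(i)\varphi(j)}\big)_{i,j\in\Sigma}.
$$

Let $\iota:\Sigma\to\Sigma'$ be the increasing bijection. The colour classes are intervals, and each colour occurs equally often in $\Sigma$ and $\Sigma'$. Hence $\iota$ also preserves colours. The definition (1.1) uses only the order of the indices, the set $J$, and the set $\{j\in J\mid j\le t\}$. Therefore
$$
\Phi_{\ell,t}(\Sigma')=\Phi_t(Q^\iota,J\cap\Sigma),
$$
where $Q^\iota$ is defined in the same way as $Q^\varphi$. These two matrices differ by the permutation $\iota^{-1}\varphi$, which preserves each colour class. So Lemma 1.1 (iii) gives the equality. ∎

This completes the proofs of Theorems 3.1 and 3.2.

**Remark 3.4** We have not tried to minimize $\tau$. For $K=\mathbb Q$ and $B=0$ one can say more. By Lemma 1.1 (iii) we may replace $T$ by a Jordan splitting into standard blocks on adjacent indices, and the blocks outside $J$ are never deleted. For odd $p$ the blocks inside $J$ have three shapes and two colours, so the lists in (3.1) have $O(n^6)$ members. For $p=2$ there are fifteen shapes, and at most one block has two colours, which gives $O(n^{30})$. These bounds do not depend on $S$, $m$, $k$ or the size of $p$.

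## 4 Uniform sampling

**Theorem 4.1** *There is a randomized algorithm which, given the data of (0.1), either reports correctly that there is no solution, or outputs a solution with exactly the uniform distribution. Its expected running time is polynomial in $m$, $n$, $k$ and $\log q$.*

We follow the usual passage from counting to sampling (cf. [JVV]), in which the digits of a solution are chosen one after another according to their conditional laws. Two points need care. The digits must be ordered so that each conditional count is covered by Theorem 3.2. Moreover, we cannot afford to examine all $q$ values of a digit. We begin with the second point.

Let $\Omega=\{1,\dots,d\}$ and $1\le a<d$. For $c\in\mathbb F_q$, let $g_c$ be the matrix obtained from $1_d$ by placing a lift of $c$ in position $(a+1,a)$.

**Lemma 4.2** *Given $Q\in\pi^{-k}\mathrm{Sym}_\Omega(\mathcal O)$, $J$ and $a$, one can find in expected polynomial time a partition of $\mathbb F_q$ into boundedly many parts with the following properties. The function $c\mapsto\mu(Q[g_c],J)$ is constant on each part, the size of each part is known, and a uniform element of each part can be drawn in expected polynomial time.*

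*Proof.* If $\mathfrak p$ is dyadic or $q<17$, we take the partition into single points. Assume that $\delta=0$ and $q\ge17$.

Let $P$ be the group of all $g\in GL_\Omega(\mathcal O)$ such that $g_{ij}\in\pi\mathcal O$ whenever $i>j$ and $(i,j)\ne(a+1,a)$. It acts on $\mathbb P^1(\mathbb F_q)$ through its submatrix on $\{a,a+1\}$. The stabilizer of $(1:0)$ is $\Gamma_\Omega$, and $g_c$ sends $(1:0)$ to $(1:c)$. By Lemma 1.1 (ii), the rule
$$
f_Q\big(g\cdot(1:0)\big)=\mu(Q[g],J)\qquad(g\in P)
$$
defines a function on $\mathbb P^1(\mathbb F_q)$. It satisfies $f_{Q[g]}(x)=f_Q(gx)$. In particular it is invariant under every isometry of $Q$ lying in $P$.

By Proposition 1.3 and (1.4), there is $h\in\Gamma_\Omega$, computable modulo $\pi$, such that $Q[h]$ is congruent modulo integral matrices to a reduced matrix $Q^*$ whose blocks of size two have the form $\pi^eH$. We claim that there is an explicit nonzero polynomial $\theta\in\mathbb F_q[c]$ of degree at most two such that, for $c\,\theta(c)\ne0$, the value $f_{Q^*}(1:c)$ depends only on $\chi(\theta(c))$. There are three cases.

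(a) One of the indices $a$, $a+1$ forms a zero block, or lies in a block of size two which does not contain the other. Diagonal isometries of this block multiply $c$ by an arbitrary element of $\mathbb F_q^\times$. We take $\theta=1$.

(b) The set $\{a,a+1\}$ is a block. Its isometries $\mathrm{diag}(\lambda,\lambda^{-1})$ multiply $c$ by an arbitrary nonzero square. We take $\theta=c$.

(c) Both indices form nonzero blocks of size one. Write their entries as $\pi^ey$ and $\pi^ey'$ with $\min(v(y),v(y'))=0$. Put $U=\mathrm{diag}(y,y')$ and $\theta=y+y'c^2$ modulo $\pi$. Let $x,x'\in\mathcal O^2$ be such that $U[x]$ and $U[x']$ are units in the same square class. After multiplying $x'$ by a unit we have $U[x]=U[x']$. Then $U[x+x']+U[x-x']=4U[x]$, so one of $U[x\pm x']$ is a unit. The reflection in the corresponding vector is integral and sends $x$ to $\mp x'$. Extended by the identity, it is an isometry of $Q^*$ lying in $P$.

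This proves the claim. So $f_{Q^*}$ is constant on the two sets
$$
E_\pm=\{(1:c)\mid c\ne0,\ \chi(\theta(c))=\pm1\}.
$$
At most four points lie outside $E_+\cup E_-$, and we take each as a part. They are found by extracting a square root in $\mathbb F_q$, which takes expected polynomial time.

If $\theta$ is a monomial, the sizes of $E_\pm$ are evident. Otherwise they follow from the identity $\sum_{c\in\mathbb F_q}\chi(y+y'c^2)=-\chi(y')$. In every case, each of $E_\pm$ is empty or has at least $(q-5)/2$ elements.

Finally we transport the partition by $h$, and remove the point $(0:1)$ and all empty parts. Each remaining part is a single known point, or has at least $(q-7)/2\ge q/4$ elements and a polynomial time membership test. In the latter case we sample by rejection. ∎

*Proof of Theorem 4.1.* Theorem 3.1 decides whether a solution exists. By Proposition 1.2, with new values of $m$ and $k$, it suffices to solve the following problem: given $Q\in\pi^{-k}\mathrm{Sym}_{m+n}(\mathcal O)$, sample uniformly modulo $\pi^k$ from the nonempty set
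$$
\mathcal X(Q)=\Big\{X\in M_{m,n}(\mathcal O)\ \Big|\ Q\Big[\begin{pmatrix}X\\1_n\end{pmatrix}\Big]\in\mathcal H_n\Big\}.
$$
This set is a union of classes modulo $\pi^k$. A substitution $X=X_0+DX'$, with $X_0$ and $D$ integral, replaces $Q$ by $Q\left[\left(\begin{smallmatrix}D&X_0\\0&1\end{smallmatrix}\right)\right]$, which again lies in $\pi^{-k}\mathrm{Sym}_{m+n}(\mathcal O)$. So after we fix one row of $X$ modulo $\pi$, the conditional problem has the same form as the original one. It is therefore enough to sample one given row modulo $\pi$ with its correct law, and to do this $k$ times for each row. After a permutation we may assume that it is the last row $(x_1,\dots,x_n)$.

Suppose that $x_1,\dots,x_{i-1}$ have been chosen modulo $\pi$. After a translation they are $0$. Denote the basis vectors corresponding to the rows of $X$ by $\mathbf e_1,\dots,\mathbf e_m$, and the others by $\mathbf f_1,\dots,\mathbf f_n$. We write $Q$ in the reordered basis
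$$
\mathbf e_1,\dots,\mathbf e_{m-1};\quad \mathbf f_1,\dots,\mathbf f_i;\quad \mathbf e_m;\quad \mathbf f_{i+1},\dots,\mathbf f_n.
$$
Let $J$ be the set of positions of the $\mathbf f_j$, and let $a$ be the position of $\mathbf f_i$. Then $\mathcal Y_J$ corresponds exactly to the matrices $X$ with $x_1\equiv\dots\equiv x_i\equiv0$. Hence $g_c\mathcal Y_J$ corresponds to those with $x_1\equiv\dots\equiv x_{i-1}\equiv0$ and $x_i\equiv c$. So the conditional probability of $x_i\equiv c$ is proportional to $\mu(Q[g_c],J)$.

The basis is divided into at most four intervals, and $J$ is a union of some of them. Thus Theorem 3.2 computes $\mu(Q[g_c],J)$ for any given $c$. We compute it at one point of each part given by Lemma 4.2. We choose a part with probability proportional to this value times the size of the part, and then choose $c$ uniformly in that part. The probabilities are rational numbers of polynomial length, so the choice can be made exactly with random bits in expected polynomial time. In total there are $kmn$ such steps. ∎

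**Corollary 4.3** *Theorems 3.1 and 4.1 hold with $\mathfrak p^k$ replaced by any nonzero ideal $\mathfrak n$ given with its prime factorization. The time is polynomial in $m$, $n$ and the logarithm of the norm of $\mathfrak n$.*

*Proof.* Apply the Chinese remainder theorem. ∎

**Remark 4.4** For $K=\mathbb Q$ and $m=n=1$, a sampler modulo $N$ extracts square roots modulo $N$, and by M. O. Rabin [Ra] this allows one to factor $N$. Hence sampling solutions of (0.1) for arbitrary moduli is equivalent to integer factorization, under randomized polynomial time reductions.

The three cases in Lemma 4.2 are an affine version of the familiar rank one analysis of Borel orbits on symmetric varieties (cf. [RS]).

## 5 An application to local densities and Siegel's formula

Let $S\in\mathrm{Sym}_m(\mathfrak o)$ and $T\in\mathrm{Sym}_n(\mathfrak o)$ with $\det T\ne0$. Let $X_0\in M_{m,n}(\mathfrak o)$ and $c\ge0$. For $s\ge0$, put $S_s=S\perp H\perp\dots\perp H$ with $s$ copies of $H$. Let $V_{k,s}(T)$ be the volume, in $M_{m+2s,n}(\mathcal O)$, of the set of all $X$ such that $S_s[X]\equiv T\pmod{\pi^k}$ and the first $m$ rows of $X$ are congruent to $X_0$ modulo $\pi^c$. We set
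$$
\alpha^{(s)}=\lim_{k\to\infty}q^{kn(n+1)/2}\,V_{k,s}(T). \tag{5.1}
$$
For $s=c=0$ this is the local density $\alpha_{\mathfrak p}(S,T)$. For $s=0$ and $c>0$ it is a local density with a congruence condition.

**Theorem 5.1** *There is a polynomial $f\in\mathbb Q[z]$ with $\alpha^{(s)}=f(q^{-s})$ for all $s\ge0$. It can be computed deterministically in time polynomial in $c$, $\log q$ and the bit length of $S$, $T$ and $X_0$. In particular $\alpha_{\mathfrak p}(S,T)$ can be computed in polynomial time.*

*Proof.* Put $k_0=v(\det T)+c+1+2\delta$, which is polynomially bounded in the size of the input. Let $T'$ be symmetric with $T'\equiv T\pmod{\pi^{k_0}}$. By Lemma 1.4 we have $T'=T[h]$ with $h\equiv1\pmod{\pi^{c+1}}$, and the substitution $X\mapsto Xh$ shows that $V_{k,s}(T')=V_{k,s}(T)$. For $k\ge k_0$ we sum over the classes of such $T'$ modulo $\pi^k$, and obtain
$$
V_{k_0,s}(T)=q^{(k-k_0)n(n+1)/2}\,V_{k,s}(T).
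$$
So the limit (5.1) is attained at $k=k_0$. If we write the first $m$ rows of $X$ as $X_0+\pi^cX'$, the congruence takes the form (0.1). Hence Theorem 3.1 computes $\alpha^{(s)}$ in time polynomial in $s$ and the size of the input.

By Fourier inversion,
$$
V_{k_0,s}(T)=q^{-cmn}\int_{\pi^{-k_0}\mathcal H_n}\left(\int_{X_0+\pi^cM_{m,n}(\mathcal O)}\psi\big(\mathrm{tr}(R(S[X]-T))\big)\,dX\right)\eta(R)^s\,dR,
$$
where
$$
\eta(R)=\int_{\mathcal O^n}\int_{\mathcal O^n}\psi(2\,{}^txRy)\,dx\,dy.
$$
The number $\eta(R)$ is the volume of $\{y\in\mathcal O^n\mid 2Ry\in\mathcal O^n\}$, so it equals $q^{-i}$ for some $0\le i\le nk_0$. Thus $\alpha^{(s)}$ is a polynomial of degree at most $nk_0$ in $q^{-s}$. We recover it by interpolation from the rational values at $s=0,\dots,nk_0$. ∎

Now let $K=\mathbb Q$, and let $S$ and $T$ be positive definite with $m\ge n+3$. Let $r(\mathrm{gen}\,S,T)$ be the mean number of integral representations of $T$ by the classes in the genus of $S$, each class being weighted by the inverse of the order of its automorphism group. Siegel's theorem [Si] states that
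$$
r(\mathrm{gen}\,S,T)=(\det S)^{-n/2}(\det T)^{(m-n-1)/2}\prod_{i=0}^{n-1}\frac{\Gamma(1/2)^{m-i}}{\Gamma((m-i)/2)}\ \prod_p\alpha_p(S,T), \tag{5.2}
$$
where $\Gamma$ is Euler's gamma function. For $p\nmid2\det S\det T$ he also proved
$$
\alpha_p(S,T)=\big(1-\varepsilon_1p^{-m/2}\big)\big(1+\varepsilon_2p^{-(m-n)/2}\big)\prod_{m-n<2i<m}(1-p^{-2i}). \tag{5.3}
$$
Here $\varepsilon_1=\chi((-1)^{m/2}\det S)$ if $m$ is even, $\varepsilon_2=\chi((-1)^{(m-n)/2}\det S\det T)$ if $m-n$ is even, and each of them is $0$ otherwise.

**Corollary 5.2** *Suppose that the prime factors of $\det S\det T$ are given. Then $r(\mathrm{gen}\,S,T)$ can be computed with relative error at most $\epsilon$ in time polynomial in $1/\epsilon$ and the bit length of $S$ and $T$. If $m$ is odd and $n$ is even, it can be computed exactly in polynomial time.*

*Proof.* Theorem 5.1 gives the factors of (5.2) at the primes dividing $2\det S\det T$. At the other primes, (5.3) and $m\ge n+3$ give $\log\alpha_p(S,T)=O(p^{-2})$ with an absolute constant. So it suffices to include those primes up to a bound $O(1/\epsilon)$.

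If $m$ is odd and $n$ is even, then $\varepsilon_1=\varepsilon_2=0$. The product of the factors (5.3) is then $\prod_{m-n<2i<m}\zeta(2i)^{-1}$ with finitely many known Euler factors removed. It is evaluated exactly by Bernoulli numbers. ∎

**Remark 5.3** Up to normalization, $f$ is the local density polynomial, whose values are those of the local Whittaker function of the corresponding Siegel–Weil section (see [HLSYZ] for $c=0$). So Theorem 5.1 also computes all derivatives of this function. When $S$ has size $0$, the polynomial $f$ is essentially the Siegel series, for which explicit formulas were given by H. Katsurada [Ka] and by T. Ikeda and H. Katsurada [IK].

**Remark 5.4** For odd $p$ and $B=0$, iterating (2.2) without merging terms leads to a sum over Iwahori orbits of the same nature as the formula of [SH], and the vanishing in Theorem 2.4 can be seen in the Gauss integrals used there. For $n=1$, the algorithm of [DH] is also a dynamic program, which runs over the Jordan blocks of $S$. The passage to polynomial time for unbounded $n$ rests on two further facts: the recursion stays among principal submatrices of a single reduced matrix, and its branches merge by Lemma 3.3.
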